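\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}
\title{The unit root of a unit root $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\kappa$-th unit root $L$-function of a family of toric exponential sums has a single $p$-adic unit root. In this paper we give a $p$-adic analytic formula for it, valid for every Laurent polynomial, every prime $p$, and every $\kappa\in\Z_p$. Haessig and Sperber stated for lower deformation families, and conjectured more generally, that this root is the $\kappa$-th power of the unit root of the total exponential sum. We show that this can fail, even for lower deformations, and we determine all Laurent polynomials for which it holds. The criterion comes from computing the archimedean weight of the unit root of an arbitrary, possibly degenerate, toric exponential sum.
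\end{abstract}

\section{Introduction}

A unit root $L$-function is an Euler product built from a fixed power of the $p$-adic unit roots in an algebraic family over a finite field. Its $p$-adic meromorphy was conjectured by Dwork \cite{Dw73} and established by Wan \cite{W1,W2,W3}. For families of toric exponential sums, Haessig and Sperber \cite{HS} began the study of how its first zero varies with the coefficients of the family. In this paper we determine that zero for all such families.

We first fix notation. Let $q=p^a$, let $\pi\in\overline\Q_p$ satisfy $\pi^{p-1}=-p$, and let $\theta(T):=\exp\pi(T-T^p)$ be Dwork's splitting function, so that $\zeta_p:=\theta(1)$ is a primitive $p$-th root of unity. On each finite field of characteristic $p$ we use the additive character $\zeta_p^{\Tr(\cdot)}$, where $\Tr$ is the trace to $\F_p$. Other characters are obtained by scaling the polynomial. For a Laurent polynomial $g$ in $n$ variables over $\F_q$, set
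\[
L(g,T):=\exp\Big(\sum_{m\ge1}\frac{T^m}{m}\sum_{\bar x\in(\F_{q^m}^*)^n}\zeta_p^{\Tr g(\bar x)}\Big).
\]
Adolphson and Sperber \cite{AS12} showed that exactly one reciprocal zero of $L(g,T)^{(-1)^{n+1}}$ is a $p$-adic unit, and expressed it through a ratio of $\mathcal A$-hypergeometric series. It is a $1$-unit, and we denote it by $u_g$.

Now consider an arbitrary Laurent polynomial
\[
f(\lambda,x)=\sum_{j=1}^N\bar c_j\,\lambda^{\gamma_j}x^{v_j}\in\F_q[\lambda_1^\pm,\dots,\lambda_s^\pm,x_1^\pm,\dots,x_n^\pm],
\]
with parameters $\lambda$ and space variables $x$. For a closed point $\bar\lambda$ of $\Gm^s/\F_q$, let $\pi_0(\bar\lambda)$ be the unit root attached to $f(\bar\lambda,x)$ over $\F_q(\bar\lambda)$. For $\kappa\in\Z_p$ put
\[
L_{\rm unit}(\kappa,T):=\prod_{\bar\lambda\in|\Gm^s/\F_q|}\frac1{1-\pi_0(\bar\lambda)^\kappa T^{\deg\bar\lambda}}.
\]
The function $L_{\rm unit}(\kappa,T)^{(-1)^{s+1}}$ again has a unique unit root, which we call $u(\kappa)$. There is also the unit root $u_f$ of the total sum over $(\lambda,x)$. We refer to the identity
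\begin{equation}\label{E:power}
u(\kappa)=u_f^{\,\kappa}
\end{equation}
as the \emph{power formula}. The main theorem of Haessig and Sperber \cite[Theorem 1.1]{HS} asserts it for lower deformation families, and they conjecture that it holds more widely. Yang and Zhang \cite[Theorem 1.1]{YZ} assert it for every $f$. Neither assertion is correct as stated. For example, if $p$ is odd and $\bar t_1,\bar t_2\in\F_q^*$, then
\begin{equation}\label{E:example}
f=\bar t_1x^2+\bar t_2x^{-2}+(\lambda+\lambda^{-1})x
\end{equation}
satisfies all the hypotheses of \cite{HS}, but we will see in Section \ref{S:power} that
\begin{equation}\label{E:congruence}
u(\kappa)/u_f^{\,\kappa}\equiv1+\frac{\kappa(\kappa-1)}4\,\Tr(\bar t_2^{\,2})\,\pi^6\pmod{\pi^7}.
\end{equation}

The correct formula is obtained by taking the $\kappa$-th power \emph{between} the constant term in $x$ and the constant term in $\lambda$. Let $\Lambda=(\Lambda_1,\dots,\Lambda_N)$ be new variables, and write ${\rm CT}$ for the constant term. Define the power series
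\[
\Phi_\kappa(\Lambda):={\rm CT}_\lambda\Big[\Big({\rm CT}_x\exp\pi\sum_{j}\Lambda_j\lambda^{\gamma_j}x^{v_j}\Big)^{\kappa}\Big],
\qquad
\cF_\kappa(\Lambda):=\frac{\Phi_\kappa(\Lambda)}{\Phi_\kappa(\Lambda^p)}.
\]
They depend on the exponents $(\gamma_j,v_j)$, but not on $q$ or on the coefficients $\bar c_j$.

\begin{theorem}\label{T:main}
For every $\kappa\in\Z_p$, the series $\cF_\kappa(\Lambda)$ converges on the closed unit polydisk. For every $q=p^a$ and every $\bar c\in\F_q^N$, with Teichm\"uller lift $\hat c$, the function $L_{\rm unit}(\kappa,T)^{(-1)^{s+1}}$ has no pole and exactly one zero in $|T|_p\le1$. The reciprocal of this zero is
\[
u(\kappa)=\prod_{i=0}^{a-1}\cF_\kappa(\hat c^{\,p^i}).
\]
Moreover, for each $\kappa_0\in\Z_p$, the function $\cF_{\kappa_0+p\tau}(\Lambda)$ is given by a single power series in $(\tau,\Lambda)$ which converges on the closed unit polydisk.
\end{theorem}

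The series used in \cite{HS,YZ} is $\cF_1^{\,\kappa}$ rather than $\cF_\kappa$. Our second result decides, for each individual $f$, whether the two give the same value for all $\kappa$.

Call a Laurent polynomial \emph{reduced} if no nonzero exponent vector in its support is divisible by $p$. Replacing a term $\bar c\,(\lambda^\gamma x^v)^p$ by $\bar c^{1/p}\lambda^\gamma x^v$ changes none of the exponential sums above, so every $f$ may be replaced by a reduced one. Let $\Cone(f)\subset\R^{s+n}$ be the cone generated by the support of $f$, and let $V(f):=\Cone(f)\cap-\Cone(f)$ be the largest linear subspace in it. Set
\[
d(f):=\dim\big(V(f)\cap(\R^s\times\{0\})\big),\qquad r(f):=\dim V(f)-d(f).
\]
An algebraic number has \emph{weight} $w$ if all its complex conjugates have absolute value $q^{w/2}$.

\begin{theorem}\label{T:criterion}
Let $f$ be reduced.
\begin{enumerate}
\item If $d(f)=0$, the power formula \eqref{E:power} holds for every $\kappa\in\Z_p$.
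\item If $d(f)>0$, it fails for every integer $\kappa\ge2$, and it holds for only finitely many $\kappa\in\Z_p$.
\end{enumerate}
In both cases, $u(k)$ has weight $k\,r(f)+d(f)$ for each positive integer $k$ prime to $p$.
\end{theorem}

No nondegeneracy is assumed here. The main input is the following statement about ordinary exponential sums.

\begin{theorem}\label{T:weight}
For every reduced Laurent polynomial $g$ over $\F_q$, the unit root $u_g$ has weight $\dim V(g)$.
\end{theorem}

\medskip\noindent{\bf Remark.} If $g$ is nondegenerate and the origin is interior to its Newton polyhedron, Theorem \ref{T:weight} follows from the purity theorem of Adolphson--Sperber \cite{AS89} and Denef--Loeser \cite{DL}, which says that all reciprocal roots then have weight $n$. For degenerate $g$ purity can fail. The theorem says that the weight of the unit root nevertheless does not drop.

\medskip\noindent{\bf Remark.} The uniqueness of the unit root in \cite{HS,YZ} is unaffected. So is the formula stated there when the $\gamma_j$ generate a cone containing no line, for example when $f$ is a polynomial in $\lambda$. In the remaining cases, the argument of \cite[\S5]{HS} takes the $\kappa$-th power of an eigenvector which is a two-sided series in $\lambda$. Its coefficients need not tend to $0$, and its powers need not converge at $\Lambda=\hat c$; see \eqref{E:Q} below. For the dependence of the whole $L$-function on $\kappa$, see \cite{W1,GK}.

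\section{Admissible series}\label{S:adm}

\noindent{\bf Rings of $p$-adic analytic functions.} Let $\cO:=\Z_p[\pi]$ and $\cO_q:=\Z_q[\pi]$. For a $\pi$-adically complete ring $R$, denote by $R\langle\Lambda\rangle\subset R[[\Lambda]]$ the ring of series which are polynomials modulo each power of $\pi$. In this section $R$ is $\cO$ or $\cO\langle\tau\rangle$. Write $G^\sigma(\Lambda):=G(\Lambda^p)$. We call $G$ \emph{admissible} if
\[
G\in1+\pi R[[\Lambda]]\qquad\text{and}\qquad G/G^\sigma\in R\langle\Lambda\rangle.
\]
Then $G/G^\sigma\in1+\pi R\langle\Lambda\rangle$. Products of admissible series are admissible. By the binomial series, so is $G^\kappa$ for $\kappa\in\Z_p$.

The basic example is $\exp\pi(\Lambda_1+\dots+\Lambda_N)$. Indeed, $\theta\in\cO\langle T\rangle$ by \cite[\S4]{Dw62}. Also, if $m$ has base $p$ digits $m_0,m_1,\dots$ with sum $S(m)$, then Stickelberger's congruence for factorials reads
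\begin{equation}\label{E:digits}
\frac{\pi^m}{m!}\equiv\frac{\pi^{S(m)}}{m_0!\,m_1!\cdots}\pmod{\pi^{S(m)+1}}.
\end{equation}

We may also let the exponent vary. If $G\equiv1$ mod $\pi$, then $G^p\equiv1$ mod $p\pi$. Since $\binom\tau l(p\pi)^l\in p^l\cO[\tau]$, the binomial series for $(G^p)^\tau$ converges $\pi$-adically with $\tau$ a variable. Applying this to both $G$ and $G/G^\sigma$, we see that
\begin{equation}\label{E:tau}
G\text{ admissible over }\cO\ \Longrightarrow\ G^{\kappa_0+p\tau}\text{ admissible over }\cO\langle\tau\rangle.
\end{equation}

\head{Constant terms.} Fix any vectors $\gamma_1,\dots,\gamma_N\in\Z^s$, and give $\Lambda^m$ the degree $\sum m_j\gamma_j$. For $G\in R[[\Lambda]]$ and $\gamma\in\Z^s$, let $G_\gamma$ be the sum of the terms of $G$ of degree $\gamma$. Thus
\[
G(\Lambda_1\lambda^{\gamma_1},\dots,\Lambda_N\lambda^{\gamma_N})=\sum_\gamma G_\gamma(\Lambda)\lambda^\gamma.
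\]
For the basic example, the next lemma is due to Adolphson and Sperber \cite[\S2]{AS12}. The proof is a variant of their contraction argument which needs no overconvergence.

\begin{lemma}\label{L:CT}
If $G$ is admissible, then $G_0$ is admissible, and $\eta_\gamma:=G_\gamma/G_0$ lies in $R\langle\Lambda\rangle$ for every $\gamma\in\Z^s$.
\end{lemma}

\begin{proof}
Clearly $G_0\equiv1$ mod $\pi$. Write $G=(1+\pi h)G^\sigma$ with $h\in R\langle\Lambda\rangle$, and set $\phi:=G_0/G_0^\sigma$. Taking terms of degree $\gamma$ and dividing by $G_0^\sigma$ gives
\begin{equation}\label{E:recursion}
\phi\,\eta_\gamma=\eta_{\gamma/p}^\sigma+\pi\sum_{\delta\in\Z^s}h_{\gamma-p\delta}\,\eta_\delta^\sigma,
\end{equation}
where $\eta_{\gamma/p}:=0$ if $\gamma\notin p\Z^s$.

We show by induction on $M$ that $\phi$ and every $\eta_\gamma$ are polynomials modulo $\pi^M$. The case $M=0$ is trivial. Assume the claim for $M$. Only finitely many $h_\delta$ are nonzero modulo $\pi^M$, so the last term of \eqref{E:recursion} is a polynomial modulo $\pi^{M+1}$. Since $\eta_0=1$, the case $\gamma=0$ shows that $\phi$ is a polynomial modulo $\pi^{M+1}$. So is $\phi^{-1}$, because $\phi\equiv1$ mod $\pi$. For $\gamma\ne0$, \eqref{E:recursion} now shows that $\eta_\gamma$ is a polynomial modulo $\pi^{M+1}$ if $\eta_{\gamma/p}$ is. Induction on the power of $p$ dividing $\gamma$ finishes the proof.
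\end{proof}

\section{Eigenvector}\label{S:eigen}

\noindent{\bf Fibers.} Let $G$ be admissible over $\cO$. Then $G(\Lambda)/G(\Lambda^q)=\prod_{i=0}^{a-1}(G/G^\sigma)(\Lambda^{p^i})$ lies in $\cO\langle\Lambda\rangle$. For $\bar c\in\F_q^N$ we may therefore define the $1$-unit
\[
G[\bar c;q]:=\frac{G(\Lambda)}{G(\Lambda^q)}\bigg|_{\Lambda=\hat c}.
\]
Note that $G^\kappa[\bar c;q]=G[\bar c;q]^\kappa$. Keep the grading of Section \ref{S:adm}, write $\bar c\cdot\bar\lambda:=(\bar c_j\bar\lambda^{\gamma_j})_j$, and set
\[
L(G,\bar c,T):=\prod_{\bar\lambda\in|\Gm^s/\F_q|}\Big(1-G[\bar c\cdot\bar\lambda;q^{\deg\bar\lambda}]\,T^{\deg\bar\lambda}\Big)^{-1}.
\]
Meromorphy of such products on the closed unit disk is known in much greater generality \cite{EK}. Our concern is the value of the unit root. As in \cite[\S4]{AS12} and \cite[\S5]{HS}, we obtain it from an eigenvector of the dual Frobenius.

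\begin{theorem}\label{T:push}
If $G$ is admissible over $\cO$ and $\bar c\in\F_q^N$, then
\[
L(G,\bar c,T)^{(-1)^{s+1}}\in\big(1-G_0[\bar c;q]\,T\big)\cdot\big(1+\pi\cO_q\langle T\rangle\big).
\]
\end{theorem}

\begin{proof}
Put $u:=G_0[\bar c;q]$ and $e(\Lambda):=G(\Lambda)/G(\Lambda^q)$. Let $E_\gamma:=e_\gamma(\hat c)$ and $E(\lambda):=\sum_\gamma E_\gamma\lambda^\gamma$. Then $E_\gamma\to0$ and $E\equiv1$ mod $\pi$. For $\bar\lambda$ of degree $m$ we have
\[
G[\bar c\cdot\bar\lambda;q^m]=E(\hat\lambda)E(\hat\lambda^q)\cdots E(\hat\lambda^{q^{m-1}}).
\]
Taking terms of degree $\gamma$ in $G(\Lambda)=e(\Lambda)G(\Lambda^q)$ gives
\[
\frac{G_0(\Lambda)}{G_0(\Lambda^q)}\,\eta_\gamma(\Lambda)=\sum_\delta e_{\gamma-q\delta}(\Lambda)\,\eta_\delta(\Lambda^q).
\]
By Lemma \ref{L:CT}, all terms lie in $\cO\langle\Lambda\rangle$, and the sum converges $\pi$-adically. So we may specialize:
\begin{equation}\label{E:eigen}
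u\,\eta_\gamma(\hat c)=\sum_\delta E_{\gamma-q\delta}\,\eta_\delta(\hat c).
\end{equation}

Fix $M\ge1$, and choose a Laurent polynomial $E'\equiv E$ mod $\pi^M$ over $\cO_q$. Choose $b$ so that the exponents of $E'$ have sup norm at most $(q-1)b$. Let $\mathcal C$ be the free $\cO_q$-module with basis $\{\lambda^\gamma:\|\gamma\|_\infty\le b\}$. Define $\psi_q(\sum A_\gamma\lambda^\gamma):=\sum A_{q\gamma}\lambda^\gamma$. Then $\beta:=\psi_q\circ E'$ is an endomorphism of $\mathcal C$.

We have $\beta^m=\psi_q^m\circ E'_m$, where $E_m':=\prod_{i<m}E'(\lambda^{q^i})$ has exponents of norm at most $(q^m-1)b$. Thus the trace of $\beta^m$ is the sum of the coefficients of $E_m'$ at all exponents divisible by $q^m-1$. This is Dwork's trace formula:
\[
(q^m-1)^s\,{\rm trace}(\beta^m\mid\mathcal C)=\sum_{\bar\lambda\in(\F_{q^m}^*)^s}E'_m(\hat\lambda).
\]
The Euler products formed from $E$ and from $E'$ agree modulo $\pi^M$. Hence
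\begin{equation}\label{E:det}
L(G,\bar c,T)^{(-1)^{s+1}}\equiv\prod_{i=0}^s\det(1-q^iT\beta\mid\mathcal C)^{(-1)^i\binom si}\pmod{\pi^M}.
\end{equation}

Define a linear form $\eta^*$ on $\mathcal C/\pi^M$ by $\eta^*(\lambda^\gamma):=\eta_{-\gamma}(\hat c)$. Equation \eqref{E:eigen} says that $\eta^*\circ\beta=u\,\eta^*$. As $\eta^*(1)=1$, the kernel of $\eta^*$ is a $\beta$-stable direct summand with basis $\{\lambda^\gamma-\eta_{-\gamma}(\hat c)\}_{\gamma\neq0}$, and $\beta$ acts on the quotient by $u$. Since $\eta_\gamma\equiv0$ mod $\pi$ for $\gamma\ne0$, this kernel reduces modulo $\pi$ to the span of the nonconstant monomials. There $\beta$ reduces to $\psi_q$, which is nilpotent. It follows that
\[
\det(1-T\beta\mid\mathcal C)\equiv(1-uT)P(T)\pmod{\pi^M}
\]
for a polynomial $P\equiv1$ mod $\pi$.

The determinants with $i\ge1$ in \eqref{E:det} are also polynomials congruent to $1$ mod $\pi$, so their inverses are polynomials modulo $\pi^M$. Thus $L(G,\bar c,T)^{(-1)^{s+1}}/(1-uT)$ is congruent to $1$ mod $\pi$, and is a polynomial modulo $\pi^M$ for every $M$.
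\end{proof}

\head{Unit root formula.} We now prove Theorem \ref{T:main} by using Theorem \ref{T:push} twice. First take $G=\exp\pi\sum\Lambda_j$, and grade by the vectors $v_j\in\Z^n$. The splitting property of $\theta$ says that $G[\bar c;q]=\zeta_p^{\Tr\sum\bar c_j}$. So $L(G,\bar c,T)$ is the $L$-function of $\sum\bar c_jx^{v_j}$. The part of $G$ of degree zero is
\[
K(\Lambda):=\sum_{\substack{m\in\Z_{\ge0}^N\\ \sum m_jv_j=0}}\ \prod_j\frac{(\pi\Lambda_j)^{m_j}}{m_j!}.
\]
We conclude that $K$ is admissible and that
\begin{equation}\label{E:AS}
u_g=K[\bar c;q]\qquad\text{for }g=\sum\bar c_jx^{v_j}.
\end{equation}
This recovers \cite[Theorem 1.3]{AS12}. Note that the $v_j$ may repeat and the $\bar c_j$ may vanish.

Applying \eqref{E:AS} over $\F_q(\bar\lambda)$ gives $\pi_0(\bar\lambda)^\kappa=K^\kappa[\bar c\cdot\bar\lambda;q^{\deg\bar\lambda}]$. Now grade by the vectors $\gamma_j\in\Z^s$. Then
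\[
L_{\rm unit}(\kappa,T)=L(K^\kappa,\bar c,T)\qquad\text{and}\qquad\Phi_\kappa=(K^\kappa)_0.
\]
Since $K^\kappa$ is admissible, Lemma \ref{L:CT} gives $\cF_\kappa\in\cO\langle\Lambda\rangle$. Elements of $1+\pi\cO_q\langle T\rangle$ have no zeros or poles on the closed unit disk, so Theorem \ref{T:push} gives the assertion on zeros and poles, with $u(\kappa)=\Phi_\kappa[\bar c;q]$. Finally, \eqref{E:tau} and Lemma \ref{L:CT} over $\cO\langle\tau\rangle$ give $\cF_{\kappa_0+p\tau}\in\cO\langle\tau,\Lambda\rangle$. This proves Theorem \ref{T:main}. \qed

\medskip\noindent{\bf Remark.} As $\Phi_\kappa$ is itself admissible, the process may be repeated. If the $\bar c_j$ are monomials in further torus parameters, Theorem \ref{T:push} computes the unit root of the Euler product formed from any $\Z_p$-power of $u(\kappa)$, and so on to any depth.

\head{Fiber powers.} For an integer $k\ge1$, let
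\[
f^{[k]}:=f(\lambda,x^{(1)})+\dots+f(\lambda,x^{(k)}),
\]
a Laurent polynomial in $s+kn$ variables. Apply \eqref{E:AS} to $f^{[k]}$, using a variable $\Lambda_{j,l}$ for the $j$-th term of the $l$-th summand. The resulting series becomes $(K^k)_0=\Phi_k$ on setting $\Lambda_{j,l}=\Lambda_j$ for all $l$. Therefore
\begin{equation}\label{E:fiber}
u(k)=u_{f^{[k]}}.
\end{equation}
In particular $u(1)=u_f$.

\section{Weights}\label{S:weights}

In this section we prove Theorem \ref{T:weight}. Write $g=\sum\bar c_jx^{v_j}$, with distinct $v_j$ and nonzero $\bar c_j$, and let $V:=V(g)$. If a nonnegative combination of the $v_j$ lies in $V$, then every $v_j$ occurring in it lies in $V$. Thus $V$ is the cone generated by the $v_j$ which it contains, and the series $K$ involves only the corresponding variables. By \eqref{E:AS}, $u_g$ is unchanged if we delete the other terms and regard $g$ as a function on the torus with character lattice $V\cap\Z^n$. The new polynomial is still reduced. If $V=0$, then $u_g$ is a root of unity. So we assume from now on that
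\[
n\ge1\qquad\text{and}\qquad\Cone(g)=\R^n.
\]
We will show that the cohomology class dual to $u_g$ has no residues at infinity, and hence comes from a smooth projective variety.

\head{Slopes.} Let $\F:=\overline\F_q$. Fix a prime $\ell\ne p$ and an isomorphism $\overline\Q_\ell\cong\overline\Q_p$. Varieties are over $\F$, and cohomology has coefficients in $\overline\Q_\ell$. Any finite diagram of varieties is defined over some finite field $\F_{q'}$. The \emph{slope} of an eigenvalue $\alpha$ of the geometric Frobenius of $\F_{q'}$ is $\ord_{q'}\alpha$. The resulting decomposition of cohomology by slopes is independent of the choices, is functorial, and preserves exact sequences.

We use Deligne's integrality theorem \cite[5.2.2]{De73}:
\begin{quote}
Let $\mathcal G$ be a constructible sheaf on $Z/\F_{q'}$ whose Frobenius eigenvalues at all closed points are algebraic integers. Then the eigenvalues on $H^i_c(Z,\mathcal G)$ are algebraic integers, and are divisible by $(q')^{i-\dim Z}$ when $i\ge\dim Z$.
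\end{quote}
Its use together with alterations, to discard subvarieties of smaller dimension, is familiar from the study of congruences for point counts; see for example \cite{Es}.

For $X$ smooth of pure dimension $m$, let $\cH(X)$ be the part of $H^m(X)$ of slope $m$. It is Poincar\'e dual to the part of $H^m_c(X)$ of slope $0$.

\begin{lemma}\label{L:slopes}
Let $X$ be smooth and irreducible.
\begin{enumerate}
\item If $X'\to X$ is dominant, with $X'$ smooth and irreducible of the same dimension, then $\cH(X)\to\cH(X')$ is injective.
\item If $Z\subset X$ is closed of codimension at least $2$, then $\cH(X)\to\cH(X\setminus Z)$ is bijective.
\item If $X$ is affine and $X'$ is a $\Z/p$-torsor over $X\times\A^1$, then $\cH(X')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\dim X$. For $Z\subset X$ closed, consider
\[
H_c^{m-1}(Z)\to H^m_c(X\setminus Z)\to H^m_c(X)\to H^m_c(Z).
\]
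By Deligne's theorem, $H^i_c(Z)$ has no slope $0$ part when $i>\dim Z$. Dualizing gives (2), and gives (1) for open immersions. A general map as in (1) is finite and flat over a dense open subset of $X$. There, pullback followed by trace is multiplication by the degree. This proves (1).

For (3), the torsor has an equation $y^p-y=\varphi$, where $\varphi$ is a polynomial in the coordinate $z$ of $\A^1$ whose coefficients are regular functions on $X$. Let $\delta\ge1$ bound its degree in $z$. Take $\F_{q'}$ over which everything is defined, and let $\rho:X'\to X$ be the projection. Let $b$ be a closed point of $X/\F_{q'}$, with residue field of order $q_b$.

The compactly supported cohomology of $\rho^{-1}(b)$ is a sum of pieces indexed by the characters of $\F_p$. Each piece is the cohomology attached to a one-variable exponential sum for $\varphi(b,z)$ on $\A^1$, and is concentrated in a single degree, $1$ or $2$. The reciprocal zeros and poles of the $L$-function of a polynomial of degree at most $\delta$ on $\A^1$ have slope at least $1/\delta$ \cite{AS87}. This holds for all characters, hence at every place above $p$. So every Frobenius eigenvalue on the stalk of $R^i\rho_!\overline\Q_\ell$ at $b$ is $q_b^{1/\delta}$ times an algebraic integer.

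Twist this sheaf by the $\ell$-adic unit $(q')^{-1/\delta}$ and apply Deligne's theorem. We find that all slopes of $H^j_c(X,R^i\rho_!\overline\Q_\ell)$ are at least $1/\delta$. By the Leray spectral sequence, $H^*_c(X')$ has no slope $0$ part.
\end{proof}

\head{The unit root class.} We note an elementary fact.
\begin{equation}\label{E:reduced}
\text{If $h$ is a nonconstant Laurent polynomial, then $h^p-h$ is not reduced.}
\end{equation}
Indeed, if $v$ is an exponent of $h$ of maximal Euclidean length, then $pv$ is an exponent of $h^p-h$.

Let $Y\to\Gm^n$ be the torsor $y^p-y=g(x)$, and let $\iota$ be its automorphism $y\mapsto y+1$. The variety $Y$ is smooth and affine, and it is irreducible by \eqref{E:reduced}. By Grothendieck's trace formula, $u_g$ is a Frobenius eigenvalue on a nontrivial $\iota$-isotypic part of some $H^i_c(Y)$. We have $i\ge n$ since $Y$ is smooth and affine, and $i\le n$ since $u_g$ has slope $0$. By duality there is a class
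\[
0\ne\xi\in\cH(Y)\qquad\text{with}\qquad{\rm Frob}_q\,\xi=(q^n/u_g)\,\xi,\qquad\iota^*\xi=\zeta\xi,\quad\zeta\ne1.
\]

\head{Residues.} We use the standard formalism of residues; compare \cite[\S3]{CT}. For a smooth divisor $D$ in a smooth $n$-dimensional variety $X$, the Gysin sequence $H^n(X)\to H^n(X\setminus D)\to H^{n-1}(D)(-1)$ has slope $n$ part
\begin{equation}\label{E:gysin}
\cH(X)\longrightarrow\cH(X\setminus D)\xrightarrow{\ \partial_D\ }\cH(D)(-1).
\end{equation}
If $\varphi:(X',D')\to(X,D)$ is a morphism of such pairs with $\varphi^*D=eD'$ and $e\ge1$, then
\begin{equation}\label{E:functorial}
\partial_{D'}\circ\varphi^*=e\cdot(\varphi|_{D'})^*\circ\partial_D.
\end{equation}

Let $\Omega$ be an algebraic closure of $\F(Y)=\F(x,y)$. Call a nontrivial valuation $\nu$ of $\Omega$ \emph{divisorial} if its residue field has transcendence degree $n-1$ over $\F$. By a theorem of Zariski \cite[VI, \S14]{ZS}, a nontrivial valuation of a function field over $\F$, whose residue field has transcendence degree one less than that of the field, is a multiple of the order along a prime divisor on a normal model. After shrinking, the model and the divisor are smooth.

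Let $\nu$ be divisorial, and let $E\subset\Omega$ be a finite extension of $\F(Y)$. Choose a smooth pair $(X,D)$ representing $\nu|_E$ such that $X\setminus D$ maps to $Y$. We write $\partial_\nu\xi=0$ if $\partial_D$ kills the pullback of $\xi$. By \eqref{E:functorial} and Lemma \ref{L:slopes}(1), \emph{this condition is independent of $E$ and of $(X,D)$}.

\begin{lemma}\label{L:ramified}
Let $E\subset\Omega$ be a finite extension of $\F(x)$, and let $\nu$ be divisorial. If $E(y)/E$ has nontrivial inertia group at $\nu$, then $\partial_\nu\xi=0$.
\end{lemma}

\begin{proof}
The inertia group is all of $\Z/p$. So $\iota$ extends to an automorphism of $E(y)$ which preserves $\nu$ and is the identity on its residue field. Computing residues in $E(y)$, \eqref{E:functorial} gives $\partial_D\xi=\partial_D\iota^*\xi=\zeta\,\partial_D\xi$.
\end{proof}

\begin{lemma}\label{L:residue}
If $\nu$ is divisorial and $\nu(x_i)\ne0$ for some $i$, then $\partial_\nu\xi=0$.
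\end{lemma}

\begin{proof}
The value group of $\nu$ on $\F(x)$ is cyclic. After a monomial change of coordinates, which preserves our hypotheses on $g$, we may therefore assume that $\nu(x_1)>0$ and $\nu(x_2)=\dots=\nu(x_n)=0$. Let $\tilde x_2,\dots,\tilde x_n$ be the images of $x_2,\dots,x_n$ in the residue field.

\smallskip
\emph{Case 1: $\tilde x_2,\dots,\tilde x_n$ are algebraically independent over $\F$.} (This includes the case $n=1$.) Then $\nu$ restricts to a multiple of the $x_1$-adic valuation on $\F(x)$. Suppose the inertia group of $\F(x,y)/\F(x)$ at $\nu$ were trivial. By purity of the branch locus, $Y$ would extend to a torsor over $\A^1\times\Gm^{n-1}$. Hence $g=g_1+h^p-h$, where $g_1$ and $h$ are Laurent polynomials and $g_1$ involves no negative power of $x_1$.

Let $g^-$ and $h^-$ be the sums of the terms of $g$ and $h$ with negative $x_1$-exponent. Then $g^-=(h^-)^p-h^-$. But $g^-$ is reduced, and it is nonzero because $\Cone(g)=\R^n$. This contradicts \eqref{E:reduced}. So the inertia group is nontrivial, and Lemma \ref{L:ramified} applies.

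\smallskip
\emph{Case 2: they are algebraically dependent.} We may assume that $\tilde x_n$ is algebraic over $\F(\tilde x_2,\dots,\tilde x_{n-1})$. We will represent $\nu$ by a divisor of the form $B_0\times\A^1$.

Let $\Omega'\subset\Omega$ be the algebraic closure of $\F(x_1,\dots,x_{n-1})$. Since $\nu(x_1)\ne0$, the field $\Omega'$ has the same value group $\Q\,\nu(x_1)$ as $\Omega$, and its residue field $k'$ has transcendence degree at most $n-2$. The residue field of $\Omega'(x_n)$ has transcendence degree $n-1$, so it is transcendental over $k'$. Every $\nu$-unit of $\Omega'(x_n)$ is a product of a $\nu$-unit of $\Omega'$ and integer powers of $\nu$-units of the form
\[
z=(x_n-\alpha_0)/\alpha_1,\qquad\alpha_0,\alpha_1\in\Omega'.
\]
Hence some such $z$ has residue transcendental over $k'$. Fix this $z$. Then
\begin{equation}\label{E:gauss}
\nu\Big(\sum A_iz^i\Big)=\min_i\nu(A_i)\qquad\text{for }A_i\in\Omega'.
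\end{equation}
Now $x_n=\alpha_0+\alpha_1z$ is a $\nu$-unit whose residue is algebraic over $k'$. It follows that $\nu(\alpha_0)=0$ and $\nu(\alpha_1)>0$.

Let $F:=\F(x_1,\dots,x_{n-1},\alpha_0,\alpha_1)$ and $E:=F(z)$, a finite extension of $\F(x)$. By \eqref{E:gauss}, the residue field of $E$ is a simple transcendental extension of that of $F$. So the latter has transcendence degree $n-2$. Thus $\nu|_F$ is represented by a smooth irreducible divisor $B_0$ on a smooth affine model $B$ of $F$. Shrinking $B$ around the generic point of $B_0$, we may assume that $x_1,\dots,x_{n-1}$ are invertible on $B\setminus B_0$, that $\alpha_0$ is invertible on $B$, and that $\alpha_1$ is regular on $B$ and vanishes on $B_0$. Then the open set
\[
W:=\{\alpha_0+\alpha_1z\ne0\}\subset B\times\A^1
\]
contains the \emph{whole} divisor $W_0:=B_0\times\A^1$. By \eqref{E:gauss}, the pair $(W,W_0)$ represents $\nu|_E$. The functions $x_1,\dots,x_n$ define a morphism $W\setminus W_0\to\Gm^n$.

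By Lemma \ref{L:ramified} we may assume that $E(y)/E$ has trivial inertia at $\nu$. By purity of the branch locus, the pullback of $Y$ to $W\setminus W_0$ then extends to a $\Z/p$-torsor $\widetilde W\to W$. Let $\widetilde W_0$ be the preimage of $W_0$. One of its components represents $\nu$ on $E(y)$. The residue of $\xi$ along $\widetilde W_0$ lies in $\cH(\widetilde W_0)(-1)$, which is zero by Lemma \ref{L:slopes}(3).
\end{proof}

\head{Purity.} We can now finish the proof of Theorem \ref{T:weight}. Let $\overline Y$ be the normalization of $(\mathbb P^1)^n$ in $\F(Y)$. By de Jong \cite[Theorem 4.1]{dJ}, there is a generically finite surjection $X\to\overline Y$, with $X$ smooth, irreducible and projective, such that the preimage $D$ of $\overline Y\setminus Y$ is a strict normal crossings divisor. Embed $\F(X)$ in $\Omega$ over $\F(Y)$. The pullback $\xi'\in\cH(X\setminus D)$ of $\xi$ is nonzero by Lemma \ref{L:slopes}(1).

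Let $Z$ be the singular locus of $D$. Along each component of $D$ some $x_i$ has a zero or a pole. So by Lemma \ref{L:residue}, the residue of $\xi'$ along the smooth divisor $D\setminus Z$ of $X\setminus Z$ vanishes. By \eqref{E:gysin} and Lemma \ref{L:slopes}(2), $\xi'$ lies in the image of $\cH(X)$. If everything is defined over $\F_{q^m}$, this shows that $(q^n/u_g)^m$ is an eigenvalue of the Frobenius of $\F_{q^m}$ on $H^n(X)$. By Deligne \cite{De74}, all its complex conjugates have absolute value $q^{mn/2}$. Hence $u_g$ has weight $n$. \qed

\section{Power formula}\label{S:power}

We return to the family $f(\lambda,x)$, written with distinct exponents and nonzero coefficients, and we grade by the $\gamma_j$. Put $V=V(f)$, $d=d(f)$ and $r=r(f)$.

\head{Proof of Theorem \ref{T:criterion}.} Suppose first that $d=0$. If $K_\gamma\ne0$, then $(\gamma,0)\in\Cone(f)$. If several such vectors sum to zero, each lies in $V\cap(\R^s\times\{0\})$, and so each is zero. Thus $((K-1)^l)_0=(K_0-1)^l$ for all $l$. The binomial series gives $\Phi_\kappa=\Phi_1^{\,\kappa}$, and (1) follows from Theorem \ref{T:main}. This part does not use that $f$ is reduced.

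Now let $d$ be arbitrary. The projection $V_x$ of $V$ to $\R^n$ has dimension $r$. So for $k\ge1$ the space
\[
V_k:=\Big\{(\gamma,w_1,\dots,w_k)\in\R^s\times V_x^k\ :\ (\gamma,w_1+\dots+w_k)\in V\Big\}
\]
has dimension $kr+d$. It is the sum of the $k$ copies of $V$ obtained by placing the $x$-coordinates in each of the $k$ slots.

Every exponent of $f^{[k]}$ has the form $(\gamma_j,0,\dots,v_j,\dots,0)$. In particular $f^{[k]}$ is reduced. The map $(\gamma,w_1,\dots,w_k)\mapsto(\gamma,\sum w_l)$ sends $\Cone(f^{[k]})$ into $\Cone(f)$, and so sends $V(f^{[k]})$ into $V$. Hence each exponent of $f^{[k]}$ which lies in $V(f^{[k]})$ lies in $V_k$. These exponents span $V(f^{[k]})$, so
\[
V(f^{[k]})\subset V_k.
\]
The terms of $f$ not involving $x$ are multiplied by $k$ in $f^{[k]}$, and no other terms combine. If $p\nmid k$, nothing cancels. Then $\Cone(f^{[k]})$ contains all $k$ copies of $V$, and the inclusion is an equality.

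By \eqref{E:fiber} and Theorem \ref{T:weight}, the weight of $u(k)$ is at most $kr+d$, with equality when $p\nmid k$. On the other hand, $u_f^{\,k}$ has weight $kr+kd$. So if $d>0$, the power formula fails for every integer $k\ge2$.

Finally, let $d>0$ and $0\le\kappa_0<p$. By Theorem \ref{T:main}, $u(\kappa_0+p\tau)-u_f^{\,\kappa_0+p\tau}$ is given by an element of $\cO_q\langle\tau\rangle$. It does not vanish at $\tau=1$, so by Strassmann's theorem it has finitely many zeros in $\Z_p$. This proves (2). \qed

\head{A lower deformation.} Let $p$ be odd and let $f$ be as in \eqref{E:example}. In the notation of \cite{HS}, $\mathcal A=\{2,-2\}$, and both deforming monomials have polyhedral weight $1/2$ in $x$. Here $d(f)=1$. We now prove \eqref{E:congruence}.

The exponents $m\in\Z_{\ge0}^4$ occurring in $K$ satisfy $2m_2=2m_1+m_3+m_4$, and $\Lambda^m$ has degree $m_3-m_4$. Suppose $m_3\ne m_4$. Then $m_2>0$, and $S(m_3)+S(m_4)$ is positive and even. So $\sum S(m_j)\ge3$, with equality exactly when $m=p^i(0,1,2,0)$ or $m=p^i(0,1,0,2)$. By \eqref{E:digits}, the series $\varepsilon:=K/K_0-1$ satisfies
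\[
\varepsilon\equiv\frac{\pi^3}2\sum_{i\ge0}\Big((\Lambda_2\Lambda_3^2)^{p^i}+(\Lambda_2\Lambda_4^2)^{p^i}\Big)\pmod{\pi^4}.
\]
Since $\varepsilon$ has no terms of degree zero,
\begin{equation}\label{E:Q}
\frac{\Phi_\kappa}{\Phi_1^{\,\kappa}}=\big((1+\varepsilon)^\kappa\big)_0\equiv1+\binom\kappa2\frac{\pi^6}2\sum_{i\ge0}(\Lambda_2\Lambda_3\Lambda_4)^{2p^i}\pmod{\pi^7}.
\end{equation}
Hence $\cF_\kappa/\cF_1^{\,\kappa}\equiv1+\frac{\kappa(\kappa-1)}4\pi^6(\Lambda_2\Lambda_3\Lambda_4)^2$ mod $\pi^7$, and Theorem \ref{T:main} gives \eqref{E:congruence}. The series \eqref{E:Q} is the constant coefficient of the proposed eigenvector $\Upsilon(\eta)^\kappa$ of \cite[\S5]{HS}. For $\kappa=2$ it does not converge on the closed unit polydisk.

The failure at $\kappa=2$ can also be checked against known results, without Section \ref{S:weights}. The polynomial \eqref{E:example} is nondegenerate in $(\lambda,x)$, and the origin is interior to its Newton polygon. So $u_f^2$ has weight $4$ by \cite{DL}. But $u(2)=u_{f^{[2]}}$ is an eigenvalue on $H^3_c$ of a threefold, and so has weight at most $3$ by \cite{De80}.

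\head{Exceptional exponents.} The finite set in Theorem \ref{T:criterion}(2) always contains $0$ and $1$. It can be larger. Take $q=p=3$ and
\[
f=x_1+\frac{\lambda_1}{x_1}+x_2+\frac{\lambda_2}{x_2}+x_3+\frac1{\lambda_1\lambda_2x_3},
\]
so that $d(f)=2$. With $z_i:=\Lambda_{2i-1}\Lambda_{2i}$ we have $K=I(z_1)I(z_2)I(z_3)$, where
\[
I(z):=\sum_{m\ge0}\frac{(-3z)^m}{m!^2}\equiv1-3\sum_{i\ge0}z^{3^i}\pmod 9.
\]
The numbers $3^l/l!$ tend to $0$ and are divisible by $9$ for $l\ge2$. So we may treat $\kappa$ itself as a variable: $K^\kappa$ is admissible over $\cO\langle\kappa\rangle$, with coefficients in $\Z_3\langle\kappa\rangle$, and $I^\kappa\equiv1-3\kappa\sum z^{3^i}$ mod $9$. The monomials of degree zero are the powers of $z_1z_2z_3$. Hence
\[
\Phi_\kappa\equiv1-27\kappa^3\sum_{i\ge0}(z_1z_2z_3)^{3^i}\pmod{81}.
\]
Thus $u(\kappa)\equiv1-27\kappa^3$ and $u_f^{\,\kappa}\equiv1-27\kappa$ modulo $81\,\Z_3\langle\kappa\rangle$. The series $(u(\kappa)-u_f^{\,\kappa})/27$ therefore reduces to $\kappa-\kappa^3$ modulo $3$. By Hensel's lemma, the power formula holds for exactly three exponents in $\Z_3$: namely $0$, $1$, and one congruent to $2$ modulo $3$.

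\begin{thebibliography}{99}

\bibitem{AS87} A. Adolphson and S. Sperber, \emph{$p$-adic estimates for exponential sums and the theorem of Chevalley--Warning}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 545--556.

\bibitem{AS89} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989), 367--406.

\bibitem{AS12} A. Adolphson and S. Sperber, \emph{On unit root formulas for toric exponential sums}, Algebra Number Theory \textbf{6} (2012), 573--585; arXiv:1012.1637.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. \textbf{58}, Part 1 (1995), 1--64.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{De73} P. Deligne, \emph{Th\'eor\`emes d'int\'egralit\'e}, \S5 of Expos\'e XXI in SGA 7 II, Lecture Notes in Math. 340, Springer, 1973.

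\bibitem{De74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991), 275--294.

\bibitem{Dw62} B. Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES \textbf{12} (1962), 5--68.

\bibitem{Dw73} B. Dwork, \emph{Normalized period matrices II}, Ann. of Math. \textbf{98} (1973), 1--57.

\bibitem{EK} M. Emerton and M. Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. \textbf{153} (2001), 329--354.

\bibitem{Es} H. Esnault, \emph{Deligne's integrality theorem in unequal characteristic and rational points over finite fields}, Ann. of Math. \textbf{164} (2006), 715--730.

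\bibitem{GK} E. Grosse-Kl\"onne, \emph{On families of pure slope $L$-functions}, Doc. Math. \textbf{8} (2003), 1--42.

\bibitem{HS} C. D. Haessig and S. Sperber, \emph{$p$-adic variation of unit root $L$-functions}, Pacific J. Math. \textbf{288} (2017), 129--156. References are to arXiv:1512.06258.

\bibitem{W1} D. Wan, \emph{Dwork's conjecture on unit root zeta functions}, Ann. of Math. \textbf{150} (1999), 867--927.

\bibitem{W2} D. Wan, \emph{Higher rank case of Dwork's conjecture}, J. Amer. Math. Soc. \textbf{13} (2000), 807--852.

\bibitem{W3} D. Wan, \emph{Rank one case of Dwork's conjecture}, J. Amer. Math. Soc. \textbf{13} (2000), 853--908.

\bibitem{YZ} L. Yang and H. Zhang, \emph{Unit roots of the unit root $L$-functions}, arXiv:2412.15667.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
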